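\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{L-spaces, taut foliations and universality of surgeries on links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every monotone Boolean function describes the $L$-space surgeries on some link. Given an upward closed family $\cU$ of subsets of $\{1,\dots,n\}$, we construct a hyperbolic alternating link and fix the surgery coefficients on all but $n$ of its components. If these $n$ components receive arbitrary rational coefficients $s_i>2$, the resulting manifold is an $L$-space exactly when $\{i: s_i\geq 3\}$ belongs to $\cU$, and in all other cases it has a co-orientable taut foliation. As a corollary, hyperplane sections of $L$-space regions realise the homotopy types of all finite simplicial complexes.
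\end{abstract}

\maketitle

\section{Introduction}

A rational homology sphere $M$ is an \emph{$L$-space} if $\widehat{HF}(M)$ is free of rank $|H_1(M;\Z)|$. Much of the work on these manifolds is guided by a conjecture of Boyer--Gordon--Watson \cite{BGW} and Juh\'asz \cite{J}.

\begin{conj}[$L$-space conjecture]\label{conj}
If $M$ is an irreducible rational homology sphere, the following conditions are equivalent:
\begin{enumerate}
\item $M$ has a co-orientable taut foliation;
\item $M$ is not an $L$-space;
\item $\pi_1(M)$ is left-orderable.
\end{enumerate}
\end{conj}

The implication $(1)\Rightarrow(2)$ is a theorem \cite{OS,Bow,KR}, and the whole conjecture holds for graph manifolds \cite{BC,HRRW}.

For surgeries on a knot the set of $L$-spaces has a very simple form. A non-trivial knot of genus $g$ with a positive $L$-space surgery yields $L$-spaces exactly for the coefficients $r\geq 2g-1$ (see \cite{KMOS,RR}). More generally, the $L$-space fillings of a rational homology solid torus form an interval, possibly empty or reduced to a point \cite{RR}.

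It is natural to ask what replaces this statement for links. Santoro \cite{S1,S2} showed that the non-trivial $L$-space surgeries on a fibered hyperbolic two-bridge link form a quadrant or the empty set, and that all the other non-trivial surgeries have taut foliations. For the Borromean rings one finds two octants \cite{S3}. Gorsky and N\'emethi \cite{GN} studied when the set is bounded below, and Rasmussen \cite{Ras} described it for satellites by torus links. Santoro and Zhou \cite{SZ} computed it for all two-bridge links, finding infinite staircases, and they point out how little is known about the possible shapes in general. Massoni and Zung \cite{MZ} study the corresponding sets for foliations, and propose that the two kinds of sets have the same structure.

The mechanism behind many of these results is monotonicity: under suitable hypotheses, increasing the coefficients of an $L$-space surgery produces another one (see for instance \cite[Section~4]{S2}). Our main theorem says that, with one threshold on each component, every monotone pattern occurs. A family $\cU$ of subsets of $\{1,\dots,n\}$ is \emph{upward closed} if $I\in\cU$ and $I\subset J$ imply $J\in\cU$.

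\begin{teo}\label{thm:main}
Let $\cU$ be an upward closed family of subsets of $\{1,\dots,n\}$. There are a hyperbolic alternating link $K_1\sqcup\dots\sqcup K_n\sqcup L'$ in $S^3$ and rational coefficients on $L'$ with the following property. Let $s_1,\dots,s_n>2$ be rational numbers, and let $M(s)$ be the surgery with coefficient $s_i$ on $K_i$ and with the given coefficients on $L'$. Then $M(s)$ is a rational homology sphere, and
\begin{itemize}
\item if $\{i: s_i\geq 3\}\in\cU$, then $M(s)$ is an $L$-space;
\item if $\{i: s_i\geq 3\}\notin\cU$, then $M(s)$ has a co-orientable taut foliation.
\end{itemize}
Moreover $M(s)$ is hyperbolic whenever all the $s_i$ have denominator at least $9$.
\end{teo}

In particular conditions (1) and (2) of Conjecture~\ref{conj} are equivalent for all the manifolds $M(s)$.

\begin{rem}
The theorem has three limitations. The coefficients on $L'$ are fixed, and we do not know whether one can take $L'=\emptyset$. There is only one threshold on each $K_i$, so we do not classify all sets of $L$-space surgeries. Finally, we prove nothing about left-orderability.
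\end{rem}

We deduce Theorem~\ref{thm:main} from a combinatorial criterion. Let $H$ be a connected plane graph, without loops and with all degrees at least two, and let $\nu\colon V(H)\to\Q_{>0}\cup\{-\tfrac19\}$. In Section~\ref{sec:background} we associate to these data a surgery $M(H,\nu)$ on an alternating chainmail link.

\begin{teo}\label{thm:criterion}
If $\sum_{v\in A}\fl{\nu(v)}\geq -1$ for every connected subgraph $A$ of $H$, then $M(H,\nu)$ is an $L$-space. Otherwise it has a co-orientable taut foliation.
\end{teo}

Chainmail links were introduced by Polyak. Agol \cite{A} proved by deletion and contraction that the alternating ones have $L$-space surgeries when the weights are non-negative, and Nie \cite{Nie} studied the orderability of such surgeries. The first half of Theorem~\ref{thm:criterion} adapts Agol's argument to negative weights. Its hypothesis is modelled on the case of plumbing trees, where the $L$-spaces among negative definite plumbings are the links of rational singularities \cite{Nem}.

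For the second half we start from a horizontal foliation on the graph manifold given by a spanning tree. We arrange that the crossing circles of all the remaining edges lie in a single leaf, so that these edges can be restored by surgery.

\medskip
\noindent\textbf{Applications to the shape of $L$-space regions.}
We call
\[
\mathcal{L}=\{s\in(2,+\infty)^n : \{i: s_i\geq 3\}\in\cU\}\subset\R^n
\]
the \emph{$L$-space region} of the family $M(s)$. By Theorem~\ref{thm:main} it is the closure in $(2,+\infty)^n$ of the set of $L$-space surgeries. It has one corner for each minimal element of $\cU$, and hence it can have $\binom{n}{\fl{n/2}}$ corners. Its sections are as complicated as possible.

\begin{cor}
Every non-empty finite simplicial complex is homotopy equivalent to the intersection of an $L$-space region with a hyperplane $s_1+\dots+s_n=\mathrm{const}$.
\end{cor}

\begin{proof}
Let $\mathcal K$ be a complex with vertices $1,\dots,n$. Let $\cU$ consist of the complements of its faces, including the empty face, and take the constant $3n-\frac12$. A point $s\in(2,+\infty)^n$ of the hyperplane lies in $\mathcal L$ if and only if the non-empty set $\{i:s_i<3\}$ is a face of $\mathcal K$. The points of the section with all $s_i\leq3$ form a copy of $|\mathcal K|$.

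Let $t(s)$ be the vector with entries $\max(0,3-s_i)$, rescaled to have sum $\frac12$. The segment from $s$ to $(3,\dots,3)-t(s)$ stays in the hyperplane, and the set $\{i:s_i<3\}$ is constant along it. This gives a deformation retraction onto $|\mathcal K|$.
\end{proof}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:background} defines the manifolds $M(H,\nu)$. The two halves of Theorem~\ref{thm:criterion} are proved in Sections~\ref{sec:foliations} and~\ref{sec:Lspaces}. In Section~\ref{sec:universality} we construct a graph for each family $\cU$ and prove Theorem~\ref{thm:main}.

\section{Background on chainmail links}\label{sec:background}

We refer to \cite{A} for pictures. Let $G$ be a finite graph in $S^2\subset S^3$. Choose disjoint discs $D_v\subset S^2$ around the vertices, and let $S$ be the complement in $S^2$ of their interiors. We orient the circles $K_v=\partial D_v$ as the boundary of $S$.

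Each edge $e$ meets $S$ in an arc $\gamma_e$. Let $\Delta_e$ be a thin disc perpendicular to $S^2$ that meets $S^2$ in a slight extension of $\gamma_e$. Its boundary $C_e$ is the \emph{crossing circle} of $e$.

Given weights $\nu\colon V(G)\to\Q$, we denote by $Y(G,\nu)$ the surgery with coefficient $\nu(v)$ on each $K_v$ and $-1$ on each $C_e$. Suppose that $G$ has no loops. Blowing down the crossing circles creates a clasp of linking number $-1$ for each edge. The result is the \emph{alternating chainmail link} $L_G$, with coefficient $\nu(v)+\deg v$ on $K_v$. Its linking matrix is the matrix of the quadratic form
\begin{equation}\label{eq:form}
Q(\xi)=\sum_{uv\in E(G)}(\xi_u-\xi_v)^2+\sum_{v\in V(G)}\nu(v)\,\xi_v^2 .
\end{equation}

From now on $H$ and $\nu$ are as in Theorem~\ref{thm:criterion}.

\begin{defn}
Let $\widehat H$ be obtained by subdividing each edge of $H$ with four new vertices, whose weights are, in order,
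\[
\tfrac{9}{17},\quad \tfrac89,\quad \tfrac89,\quad \tfrac{9}{17}.
\]
We set $M(H,\nu)=Y(\widehat H,\nu)$.
\end{defn}

The particular values will be used at the end of Section~\ref{subsec:action}. The large denominators serve to ensure hyperbolicity.

\begin{lemma}\label{lemma:hyperbolic}
The manifold $M(H,\nu)$ is a rational homology sphere. If $H$ is $2$-connected then $L_{\widehat H}$ is hyperbolic. If in addition all the weights have denominator at least $9$, then $M(H,\nu)$ is hyperbolic.
\end{lemma}

\begin{proof}
For each vertex $v$ of weight $-\frac19$ choose a neighbour $p$ in $\widehat H$. These neighbours are distinct, and the form $(\xi_v-\xi_p)^2-\frac19\xi_v^2+\frac9{17}\xi_p^2$ is positive definite because $\frac89\cdot\frac{26}{17}>1$. All the other weights are positive, so $Q$ is positive definite.

One of the Tait graphs of the standard diagram $D$ of $L_{\widehat H}$ is $\widehat H$ with its edges doubled. Hence, if $H$ is $2$-connected, $D$ is connected, prime and alternating. The link has more than two components, so it is hyperbolic by \cite{Men}.

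Let $t(K,D)$ be half the number of edges of $D$ that lie in the component $K$ and on no bigon. By \cite[Theorem~5.1]{Lac} and geometrisation, a surgery on such a link is hyperbolic if the denominator $q$ of the coefficient of each component $K$ satisfies $|q|>8/t(K,D)$. The only bigons of $D$ are the clasps, so $t(K_v,D)=\frac12\deg v\geq1$.
\end{proof}

\begin{defn}
A \emph{critical tree} is a subtree $A$ of $H$ in which every vertex $v$ has degree $\deg_A v=\fl{\nu(v)}+2$.
\end{defn}

\begin{lemma}\label{lemma:critical}
There is a connected subgraph $A$ of $H$ with $\sum_{v\in A}\fl{\nu(v)}\leq-2$ if and only if $H$ contains a critical tree.
\end{lemma}

\begin{proof}
For a critical tree the sum is $\sum(\deg_Av-2)=-2$. Conversely, let $A$ be a subtree with sum at most $-2$ and with as few vertices as possible. It has an edge, because $\fl{\nu(v)}\geq-1$ for all $v$. Every edge divides $A$ into two subtrees with sums at least $-1$. Therefore both sums are $-1$ and the total is $-2$. Removing a vertex $v$ leaves $\deg_Av$ such subtrees, so $\fl{\nu(v)}-\deg_Av=-2$.
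\end{proof}

\section{Taut foliations}\label{sec:foliations}

In this section we show that $M(H,\nu)$ has a co-orientable taut foliation when $H$ contains a critical tree. Section~\ref{subsec:leaf} recalls how to do surgery on a curve in a leaf. Section~\ref{subsec:fibered} reduces the problem to finding certain homeomorphisms of $\R$, and these are constructed in Sections~\ref{subsec:polygons} and~\ref{subsec:action}.

\subsection{Background}\label{subsec:leaf}

Our foliations are topological, and a foliation is \emph{taut} if each leaf meets a closed transversal. The leaves can be smoothed by an isotopy \cite{Cal1}, and the various notions of tautness are compared in \cite{CKR}. The next lemma is a standard application of techniques of Gabai \cite{G1,G2}.

\begin{lemma}\label{lemma:leaf}
Let $\cF$ be a co-oriented taut foliation of a closed oriented $3$-manifold. Let $C_1,\dots,C_k$ be disjoint simple closed curves in a non-compact leaf $\ell$, none of which bounds a disc in $\ell$. Then every surgery on $C_1\cup\dots\cup C_k$ in which no slope is the framing given by $\ell$ has a co-orientable taut foliation.
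\end{lemma}

\begin{proof}
Blow up $\ell$ to a product foliated region. Divide this region into $k$ copies of $\ell\times[0,1]$, and put $C_i$ in the middle of the $i$-th copy. Let $B\subset\ell$ be a thin annulus around $C_i$.

The surgery turns $B\times[0,1]$ into a solid torus in which the two annuli $\partial B\times[0,1]$ are not meridional. We foliate it by a stack of saddles spiralling to the leaves $B\times\{0,1\}$ (see \cite[Chapter~4]{Cal2}). This induces a suspension foliation on each component of $\partial B\times[0,1]$.

Let $W$ be a component of $\ell\setminus\operatorname{int}B$. If $W$ is non-compact, its boundary loops are part of a free basis of $\pi_1(W)$. If $W$ is compact, it has one boundary component and positive genus, and every orientation preserving homeomorphism of an interval is a commutator. In both cases the boundary foliations extend to a foliation of $W\times[0,1]$ transverse to the intervals.

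Before choosing the annuli, fix finitely many closed transversals of $\cF$ that avoid the curves $C_i$, meet every leaf, and meet every component of each $\ell\setminus C_i$. They remain transversals after the construction, and they meet all the new leaves.
\end{proof}

\subsection{Constructing foliations from a spanning tree}\label{subsec:fibered}

Let $G$ be a plane graph without loops and let $T$ be a spanning tree. We call the vertices of degree one in $T$ its \emph{ends}. We assume that every edge outside $T$ joins two ends, and that every end lies on exactly one such edge.

Blow down only the circles $C_f$ with $f\in T$, and let $X$ be the exterior of the resulting link $L_T$. Removing from $S$ thin strips around the arcs $\gamma_f$, $f\in T$, leaves a disc $U$, which contains $\gamma_e$ for all $e\notin T$.

There are disjoint simple closed curves $c_f\subset S$, one for each $f\in T$, such that $c_f$ crosses the strip of $f$ once and misses the other strips. After the blow-downs, $S$ is a boundary connected sum of Hopf bands with cores $c_f$, and it gives each core the framing $+1$. Hence $X$ fibers with fiber $S$, and the monodromy is a product of Dehn twists, all of the same sign, in disjoint annuli $B_f$ around the curves $c_f$. We use the suspension flow of this monodromy.

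Let $\Sigma_v$ be the component of $S\setminus\bigcup\operatorname{int}B_f$ that meets $K_v$. If $v$ is an end with edge $f\in T$, we take $\Sigma_v\cup B_f$ to be a thin collar of $K_v$. Among the arcs $\gamma_e$ with $e\notin T$, only the one that starts on $K_v$ meets this collar, and it does so radially.

We base the fundamental group in $U$. The meridian $\mu_v$ is represented by the orbit through any point of $U\cap\Sigma_v$. By van Kampen's theorem
\[
\pi_1(X)=\langle \mu_v \mid [\mu_u,\mu_v]=1 \text{ for } uv\in T\rangle ,
\]
and for $f=uv$ the curve $c_f$ represents $(\mu_u\mu_v^{-1})^{\pm1}$. The longitude $\lambda_v$ given by $S$ cobounds $\Sigma_v$ with such curves, so up to conjugacy
\begin{equation}\label{eq:longitude}
\lambda_v=\mu_v^{\deg_Tv}\Big(\prod_{uv\in T}\mu_u\Big)^{-1}.
\end{equation}
Here and below, the product is over the neighbours of $v$ in $T$, in their cyclic order. The signs in \eqref{eq:longitude} are determined by the linking numbers.

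\begin{prop}\label{prop:foliation}
Suppose that $Y(T,\nu)$ is a rational homology sphere and that there are homeomorphisms $x_v$ of $\R$, one for each vertex, such that:
\begin{enumerate}
\item $x_v(t)>t$ for all $t$, and $x_u$ commutes with $x_v$ whenever $uv\in T$;
\item if $\nu(v)=a/b$ in lowest terms, then $\big(\prod_{uv\in T}x_u\big)^b=x_v^{\,b\deg_Tv+a}$;
\item for some $\tau>0$ we have $x_v(0)=\tau$ at the ends and $x_v(0)>\tau$ at all the other vertices;
\item $x_u\neq x_v$ for every edge $uv\notin T$.
\end{enumerate}
Then $Y(G,\nu)$ has a co-orientable taut foliation.
\end{prop}

\begin{proof}
By (1) there is an action $\rho$ of $\pi_1(X)$ on $\R$ with $\rho(\mu_v)=x_v$. By (2) and \eqref{eq:longitude}, it factors through $\pi_1(Y(T,\nu))$.

\smallskip
\emph{Step 1: a foliation of $X$ containing $U$ in a leaf.}
Write the universal cover of $X$ as $\widetilde S\times\R$, where the lines $\{p\}\times\R$ are the orbits and the surfaces $\widetilde S\times\{k\}$, $k\in\Z$, are the lifts of $S$. We construct a continuous equivariant map $F\colon\widetilde S\times\R\to\R$ that is strictly increasing along the orbits.

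Set $F=0$ on the base lift of $U$, and extend equivariantly to the other lifts of $U$. On the strips, interpolate by a monotone (possibly constant) function of the coordinate that crosses the strip. This defines $F$ on $\widetilde S\times\Z$. We claim that $F(p,1)>F(p,0)$ for all $p$. By equivariance it is enough to check this on the base lifts of $\Sigma_v$ and $B_f$.

On $\Sigma_v$ we have $F(p,1)=x_v(F(p,0))$, and the claim follows from (1). For $f=uv$, choose coordinates $(\theta,y)\in\R\times[0,1]$ on the lift of $B_f$, with $y=0$ on the side of $\Sigma_v$, such that
\[
(\theta,y,1)=\mu_v\cdot(\theta+y,y,0).
\]
Then $\mu_u\mu_v^{-1}$ acts by $\theta\mapsto\theta+1$. We may assume that $\theta$ is the coordinate crossing the strip, so that $F(\theta,y,0)=\sigma(\theta)$ depends only on $\theta$. The function $\sigma$ is monotone on one period, and hence on $\R$ by equivariance. Therefore
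\begin{equation}\label{eq:return}
F(\theta,y,1)=x_v(\sigma(\theta+y))\quad\text{lies between}\quad x_v(\sigma(\theta))\ \text{ and }\ x_u(\sigma(\theta)),
\end{equation}
and the claim follows again from (1).

The $\R$-bundle over $S$ associated to $\rho$ is oriented, and hence topologically trivial. We extend $F$ to $\widetilde S\times[0,1]$ by interpolating linearly in a trivialisation, and then to $\widetilde S\times\R$ by equivariance. The level sets of $F$ define a co-oriented foliation of $X$, transverse to the flow, with $U$ contained in a leaf.

\smallskip
\emph{Step 2: filling.}
On the base lift of the boundary torus of $K_v$, the map $F$ sends each orbit homeomorphically onto $\R$. The filling slope acts trivially, so the leaves on this torus are closed curves of that slope. Capping them with discs gives a foliation $\cF$ of $Y(T,\nu)$.

Closed orbits are dense in $X$, so every leaf meets one, and $\cF$ is taut. Since $Y(T,\nu)$ is a rational homology sphere, $\cF$ has no compact leaves. Let $\ell$ be the leaf containing $U$.

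\smallskip
\emph{Step 3: moving the crossing circles into $\ell$.}
Let $e=uv$ be an edge outside $T$. The surface $P_e=\Delta_e\cap X$ is a pair of pants bounded by $C_e$ and two meridians, and it meets $S$ transversely in $\gamma_e$. Let $P_e^0\subset P_e$ be the smaller pair of pants formed by thin collars of the two meridians and a thin collar of $\gamma_e$ on the positive side of $S$. We may choose the flow so that each $P_e^0$ is a union of orbit segments.

Let $P_e'$ be the union of the orbit segments that start on $\gamma_e$, where $F=0$, and stop when $F$ reaches $\tau$. By (3) and \eqref{eq:return}, these segments behave as follows.
\begin{itemize}
\item Over $\Sigma_u$ and $\Sigma_v$ they are closed orbits.
\item Over the interiors of the two adjacent twisting annuli they stop no later than their first return to $S$. The point of return lies on none of the arcs $\gamma_{e'}$, $e'\notin T$, because its $\theta$-coordinate has changed by an amount in $(0,1)$.
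\item Elsewhere they stop strictly before returning to $S$.
\end{itemize}
So the surfaces $P'_e$ are disjoint embedded pairs of pants, and $P'_e\supset P_e^0$.

Let $C'_e$ be the component of $\partial P'_e$ that is not on $\partial X$. It consists of a bottom side contained in $\gamma_e$ and a top side contained in a level set of $F$. These meet at two corners, on the boundaries of $\Sigma_u$ and $\Sigma_v$. Thus $C_e'\subset\ell$.

Both $C_e$ and $C'_e$ are parallel, within their pairs of pants, to a component of $\partial P_e^0$. Hence the link $\bigcup C_e$ is isotopic in $X$ to $\bigcup C'_e$, and the $0$-framing of $C_e$ corresponds to the framing given by $P'_e$. The curve $C_e'$ represents a conjugate of $(\mu_u\mu_v^{-1})^{\pm1}$, so by (4) it does not bound a disc in $\ell$.

\smallskip
\emph{Step 4: framings.}
The framing of $C'_e$ given by $\ell$ is obtained by pushing $C_e'$ along the flow. The flow points into $P'_e$ along the bottom side and out of $P'_e$ along the top side. So the difference between this framing and the one given by $P'_e$ is the sum of two local contributions from the corners.

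Since $\sigma$ is constant near $\gamma_e$, a neighbourhood of each corner in $C'_e$ lies in $S$. It consists of $\gamma_e$ and its image under the return map, which separate on entering a twisting annulus. The contribution of a corner therefore depends only on the common sign of the Dehn twists.

We can compute it in a model where $T$ is a single edge $f$, the edge $e$ is parallel to $f$, and $P'_e$ is swept out by $\gamma_e$ up to its first return. In this model $C'_e$ is the core of the Hopf band. The pair of pants gives it the framing $0$, and the flow gives it the framing $+1$. So in general the framing given by $\ell$ corresponds to the coefficient $+1$ on $C_e$.

Since $Y(G,\nu)$ is obtained from $Y(T,\nu)$ by surgery with coefficient $-1$ on the circles $C_e$, $e\notin T$, Lemma~\ref{lemma:leaf} applies.
\end{proof}

\subsection{Hyperbolic polygons}\label{subsec:polygons}

We write $\sh(\theta)$ for the translation $t\mapsto t+\theta$. A homeomorphism $x$ with $x(t)>t$ for all $t$ is conjugate to $\sh(1)$. We say that an increasing homeomorphism $g$ is \emph{$x$-hyperbolic} if it commutes with $x$ and its fixed points form exactly two $x$-orbits, one attracting and one repelling. Any two $x$-hyperbolic elements are conjugate in the centraliser of $x$.

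The next lemma is the classical extremal case of the Milnor--Wood inequality; compare \cite{EHN,JN}.

\begin{lemma}\label{lemma:polygon}
Let $\theta_1,\dots,\theta_m\in[0,1)$ satisfy $\sum(1-\theta_i)>2$. There are elements $g_1,\dots,g_m$ of the centraliser of $\sh(1)$ such that $g_1\cdots g_m=\sh(m-2)$, where $g_i$ is $\sh(1)$-hyperbolic if $\theta_i=0$, and is conjugate to $\sh(\theta_i)$ in this centraliser if $\theta_i>0$.
\end{lemma}

\begin{proof}
Put $\kappa_i=\cos(\pi\theta_i/2)$ if $\theta_i>0$ and $\kappa_i=1+\varepsilon$ otherwise, and let $\alpha_i=2\arcsin(\kappa_i/\cosh R)$. When $\cosh R=1+\varepsilon$ and $\varepsilon>0$ is small, $\sum\alpha_i$ is close to $\pi\sum(1-\theta_i)>2\pi$. The sum tends to zero as $R\to\infty$, so we can fix a larger $R$ with $\sum\alpha_i=2\pi$.

Take geodesics $l_1,\dots,l_m$ in the hyperbolic plane, tangent to a circle of radius $R$ at points separated by the central angles $\alpha_i$. By hyperbolic trigonometry, $l_i$ and $l_{i+1}$ meet with interior angle $\pi\theta_i$ if $\theta_i>0$, and are ultraparallel otherwise.

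Let $\bar g_i$ be the product of the reflections in $l_i$ and $l_{i+1}$, so that $\bar g_1\cdots\bar g_m=1$. We number the geodesics so that an elliptic $\bar g_i$ rotates counterclockwise through twice the interior angle. Let $g_i$ be the lift to $\R$ of the action of $\bar g_i$ on the circle at infinity with translation number in $[0,1)$.

It remains to compute the integer translation $g_1\cdots g_m$. Shrink the radius to zero, keeping the $\alpha_i$ fixed. The lifts vary continuously, so their product is constant. At radius zero they are the translations by $1-\alpha_i/\pi$, whose product is $\sh(m-2)$.
\end{proof}

\subsection{The action associated to a critical tree}\label{subsec:action}

\begin{prop}\label{prop:ctf}
If $H$ contains a critical tree, then $M(H,\nu)$ has a co-orientable taut foliation.
\end{prop}

\begin{proof}
Extend the critical tree to a spanning tree $T_0$ of $H$. Let $T$ be obtained from $\widehat H$ by deleting the middle edge of each subdivided edge outside $T_0$, and let $A\subset T$ be the subdivided critical tree. Then $T$ is a spanning tree as in Section~\ref{subsec:fibered}, and $\deg_Av=\fl{\nu(v)}+2$ for all $v\in A$. The proof of Lemma~\ref{lemma:hyperbolic} shows that $Y(T,\nu)$ is a rational homology sphere. We construct homeomorphisms as in Proposition~\ref{prop:foliation}.

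\smallskip
\emph{Ratios outside $A$.}
The \emph{parent} of a vertex $v\notin A$ is its neighbour in $T$ in the direction of $A$, and its other neighbours are its \emph{children}. Working inwards from the ends, define $\theta_v$ by
\begin{equation}\label{eq:theta}
\frac1{\theta_v}=1+\nu(v)+\sum_{c\text{ child of }v}(1-\theta_c).
\end{equation}
By induction $0<\theta_v<1$, and $\theta_v\leq\frac23$ if $v$ is a subdivision vertex. This is clear when $\nu(v)>0$. If $\nu(v)=-\frac19$, then $v$ has a child that is a subdivision vertex, so the right-hand side is at least $\frac89+\frac13$.

\smallskip
\emph{The vertices of $A$.}
Choose a root in $A$, assign $\sh(1)$ to it, and proceed outwards in $A$. When we reach $v\in A$, the homeomorphism $x_v$ has been defined. If $v$ is not the root, so has the homeomorphism $x_p$ of the previous vertex, and $x_px_v^{-1}$ is $x_v$-hyperbolic.

Identify $x_v$ with $\sh(1)$, and list the neighbours of $v$ in $T$ in cyclic order. Assign the number $0$ to the neighbours in $A$, and the number $\theta_u$ to a neighbour $u\notin A$. If $\nu(v)\notin\Z$, append the number $\lceil\nu(v)\rceil-\nu(v)$. Writing $d=\deg_Av$, we check the hypothesis of Lemma~\ref{lemma:polygon}:
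\begin{itemize}
\item if $d\geq3$, it is clear;
\item if $d=2$, then $0<\nu(v)<1$ and the appended number gives a strict inequality;
\item if $d=1$, then $\nu(v)=-\frac19$ and $v$ is adjacent to a subdivision vertex outside $A$, so the sum is at least $1+\frac13+\frac89$.
\end{itemize}

Apply the lemma. After conjugating in the centraliser of $x_v$, we may assume that the element assigned to $p$ is $x_px_v^{-1}$. If $g$ is the element assigned to a neighbour $u$, put $x_u=gx_v$ when $u\in A$, and $x_u=g$ otherwise. In the first case $g$ moves every point by less than $1$, so $x_u(t)>t$. Moreover $x_u$ and $x_v$ agree on the fixed points of $g$, so $x_vx_u^{-1}=g^{-1}$ is $x_u$-hyperbolic and the induction continues.

If $\nu(v)\in\Z$, the product of the $x_u$ is $\sh(d+\deg_Tv-2)$. Otherwise it is $\sh(d+\deg_Tv-1)\,g_m^{-1}$, where $g_m$ corresponds to the appended number. Since $d=\fl{\nu(v)}+2$, in both cases the product is conjugate to $\sh(\deg_Tv+\nu(v))$ in the centraliser of $x_v$. This is condition (2) at $v$.

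\smallskip
\emph{The vertices outside $A$.}
Let $u\notin A$ have parent $v\in A$. There is a flow on $\R$, conjugate to the flow of translations, whose time-$1$ map is $x_v$ and whose time-$\theta_u$ map is $x_u$. To each descendant $c$ of $u$ we assign the map of this flow whose time is $\theta_c$ multiplied by the time of its parent. Equation \eqref{eq:theta} at a vertex $w\notin A$ can be written as
\[
\frac1{\theta_w}+\sum_{c\text{ child of }w}\theta_c=\deg_Tw+\nu(w).
\]
This gives (2) at $w$. Conditions (1) and (2) now hold everywhere.

\smallskip
\emph{The ends.}
Let $u$ be an end, let $p$ be its parent, and let $p'$ be the parent of $p$. Since $\nu(u)=\frac89$ and $\nu(p)=\frac9{17}$, equation \eqref{eq:theta} gives $\theta_u=\frac9{17}$ and $\theta_p=\frac12$. In particular $x_{p'}=x_p^2$.

Let $z$ be \emph{any} homeomorphism with $z^{17}=x_p$, and replace $x_u$ by $z^9$. Then $x_u$, $x_p$ and $x_{p'}$ are $z^9$, $z^{17}$ and $z^{34}$, so (1) and (2) still hold at $u$ and $p$. No other condition among (1) and (2) involves $x_u$.

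The points $0<z(0)<\dots<z^{16}(0)<x_p(0)$ can be prescribed arbitrarily. Fix $\tau>0$ smaller than $x_v(0)$ for all the vertices $v$ that are not ends, and choose each root so that $z^9(0)=\tau$. This gives (3). We are still free to conjugate $z$ by elements of the centraliser of $x_p$ that fix the $z$-orbit of $0$, and we use this freedom to ensure (4).
\end{proof}

\section{L-spaces}\label{sec:Lspaces}

We use the following consequence of the surgery exact triangle.

\begin{lemma}[{\cite[Proposition~2.1]{OS2}}]\label{lemma:triad}
Let $N$ be an oriented $3$-manifold with torus boundary, and let $\alpha,\beta$ be oriented slopes at distance one. If $N(\alpha)$ and $N(\beta)$ are $L$-spaces and
\[
|H_1(N(\alpha+\beta))|=|H_1(N(\alpha))|+|H_1(N(\beta))|,
\]
then $N(\alpha+\beta)$ is an $L$-space.\qed
\end{lemma}

To contract edges in the presence of rational weights, we let each vertex $v$ of a plane graph $G$ carry a non-empty list $R_v$ of rational numbers. We define $Y(G,R)$ as before, except that $K_v$ has coefficient $0$ and is given one small meridian, with coefficient $-1/r$, for each $r\in R_v$. For lists of length one this is $Y(G,\nu)$, by a slam dunk.

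Let $\det(G,R)$ be the determinant of the form \eqref{eq:form}, with $\nu(v)$ equal to the sum of $R_v$. If it is non-zero, then
\begin{equation}\label{eq:order}
|H_1(Y(G,R))|=q\,|\det(G,R)|,
\end{equation}
where $q$ is the product of all the denominators. For a single vertex with no edges we obtain a Seifert fibered manifold, which we denote by $Y(R)$. It is unchanged if we add an integer to one entry of $R$ and subtract it from another.

\begin{lemma}\label{lemma:seifert}
Let $R$ be a list whose entries are positive or belong to $\{-\frac19,-\frac18\}$, with $\sum_{r\in R}\fl r\geq-1$. If $R$ has a negative entry, suppose that it also has an entry $\geq\frac12$. Then $R$ has positive sum and $Y(R)$ is an $L$-space.
\end{lemma}

\begin{proof}
The conclusion is preserved by appending a number $r\geq0$. Indeed, the value $r=0$ gives the same manifold, and the value $r=\infty$ gives a connected sum of lens spaces with first homology of order $q$. By \eqref{eq:order} the orders add under Farey sums of slopes in $[0,\infty]$, so we can apply Lemma~\ref{lemma:triad} repeatedly. A list of length at most two with positive sum gives a lens space, possibly $S^3$. This settles the case of positive entries.

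Suppose that $r_1<0$, and let $k=\sum\fl r$. If there is a second negative entry, call it $r_2$. Otherwise let $r_2$ be an entry $\geq\frac12$. Move the integer parts of all the remaining entries to $r_2$. The remaining entries now lie in $[0,1)$, and $r_2$ has become
\[
r_2'=r_2-\fl{r_2}+k+1.
\]
If $k\geq0$ or $r_2<0$, then $r_2'\geq\frac78$. Otherwise $k=-1$ and $r_1$ is the only negative entry, so $\fl{r_2}=0$ and $r'_2\geq\frac12$. In all cases $r_1+r_2'>0$, and we conclude by the first paragraph.
\end{proof}

\begin{defn}
A vertex is \emph{heavy} if its list has an entry $\geq\frac12$. It is \emph{exposed} if its list is $(-\frac19)$, it lies on at least one edge, and every edge at it leads to a heavy vertex. The pair $(G,R)$ is \emph{admissible} if:
\begin{enumerate}[label=(\alph*)]
\item all the entries are positive or belong to $\{-\frac19,-\frac18\}$;
\item every vertex with a negative entry is heavy or exposed;
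\item $\sum_{v\in A}\sum_{r\in R_v}\fl r\geq-1$ for every connected subgraph $A$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:Lspace}
If $(G,R)$ is admissible, then $\det(G,R)>0$ and $Y(G,R)$ is an $L$-space.
\end{prop}

\begin{proof}
We argue by induction on the number of edges, following \cite{A}. If there are no edges, then no vertex is exposed, and $Y(G,R)$ is a connected sum of manifolds to which Lemma~\ref{lemma:seifert} applies.

If $e$ is a loop, then $C_e$ bounds a disc disjoint from the rest of the link. Deleting $e$ preserves the manifold, the determinant and admissibility. So we may assume that there are no loops.

Suppose that an exposed vertex $v$ lies on exactly one edge $e=uv$. Slam dunks turn $C_e$ into a meridian of $K_u$ with coefficient $-1+9=8$. So the manifold is unchanged if we delete $v$ and append $-\frac18$ to $R_u$. The new pair is admissible: the vertex $u$ is heavy, and the effect on (c) is that of contracting $e$. The determinant is multiplied by $\frac98$, because
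\[
(\xi_u-\xi_v)^2-\tfrac19\xi_v^2=\tfrac89\big(\xi_v-\tfrac98\xi_u\big)^2-\tfrac18\xi_u^2 .
\]
In this case we conclude by induction.

Finally, suppose that every exposed vertex lies on at least two edges, and let $e=uv$ be any edge. Consider $G-e$, and also $G/e$ with the lists of $u$ and $v$ concatenated. Both are admissible. Conditions (a) and (c) are inherited. For (b), exposed vertices keep an edge in $G-e$, and an exposed endpoint of $e$ merges with a heavy vertex in $G/e$.

Changing the coefficient of $C_e$ to $\infty$ gives $Y(G-e,R)$. Changing it to $0$ gives $Y(G/e,R)$: slide $K_u$ over $K_v$ along $\gamma_e$, so that $C_e$ becomes a $0$-framed meridian of $K_v$, and cancel these two components. Since the edge $e$ contributes the rank one form $(\xi_u-\xi_v)^2$ to $Q$, we have
\[
\det(G,R)=\det(G-e,R)+\det(G/e,R).
\]
Both terms are positive by induction. The result follows from \eqref{eq:order} and Lemma~\ref{lemma:triad}.
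\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The subdivision vertices of $\widehat H$ are heavy and their weights have integer part zero. So if the inequality holds for all connected subgraphs of $H$, then $(\widehat H,\nu)$ is admissible and Proposition~\ref{prop:Lspace} applies. Otherwise we apply Lemma~\ref{lemma:critical} and Proposition~\ref{prop:ctf}.
\end{proof}

\section{Universality}\label{sec:universality}

A \emph{monotone plane formula} is a conjunction of clauses, each a disjunction of three not necessarily distinct literals, drawn on the sphere as follows. The variables are points on the equator. Each clause is a point in one of the open hemispheres, joined to its variables by three arcs in that hemisphere, and all the arcs have disjoint interiors. Northern clauses contain only unnegated variables, and southern clauses contain only negated ones.

This normal form comes from \cite{Lic,dBK}. We need to keep track of the satisfying assignments, so we recall the argument.

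\begin{lemma}\label{lemma:formula}
For every set $\mathcal T$ of truth assignments to $y_1,\dots,y_n$, there is a monotone plane formula, in these and some auxiliary variables, such that the restrictions of its satisfying assignments to $y_1,\dots,y_n$ are exactly the elements of $\mathcal T$.
\end{lemma}

\begin{proof}
The indicator function of $\mathcal T$ is computed by a planar circuit of NAND gates, since a crossing of two wires can be simulated by such a circuit \cite{Gol}. Introduce a variable for each gate. A gate $g$ with inputs $a,b$ is described by the clauses $a\vee g$, $b\vee g$ and $\neg a\vee\neg b\vee\neg g$. Add a clause asserting that the output is true. The incidence graph of this formula is planar.

Replace each variable that occurs more than three times by a cycle of copies, one for each occurrence, each implying the next. If the variable is $y_i$, one of the copies keeps this name. Now every variable occurs at most three times, so its unnegated occurrences are consecutive in the cyclic order. We can therefore draw an oriented simple closed curve through all the variables, so that unnegated occurrences leave it on the left and negated ones on the right. We choose it to avoid the clauses and to be transverse to the arcs. This curve is the equator, and its left side is the north.

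Insert a new variable wherever an arc crosses the equator. On each subarc joining two variables put the disjunction of these variables, both unnegated in the north and both negated in the south. In each original clause replace each literal by the nearest variable on its arc, with the sign of the hemisphere. The new literal implies the old one, and the new variables can always be chosen so that the two agree. Finally, repeat literals so that every clause has three.
\end{proof}

Let $\cU$ be an upward closed family. Let $\Phi$ be the formula given by Lemma~\ref{lemma:formula}, where $\mathcal T$ consists of the assignments for which $\{i:y_i\text{ is true}\}\notin\cU$. Let $N$ be the number of variables of $\Phi$. We construct a plane graph $H$ whose vertices have \emph{types} $1$, $2$ or $3$.

\begin{itemize}[leftmargin=*]
\item Put vertices $j_0,\dots,j_N,h$ in this order on the equator, with one variable between $j_{k-1}$ and $j_k$ for each $k$. The vertices $j_0$ and $j_N$ have type $1$, the other $j_k$ have type $2$, and $h$ has type $3$. Join $h$ to $j_0$ and $j_N$.
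\item Join $j_{k-1}$ to $j_k$ by a \emph{northern path} and a \emph{southern path}, passing on the two sides of the variable. The interior of each path has one vertex of type $2$, and one vertex of type $3$ for each arc that reaches the variable from that side.
\item The three arcs of a clause now end at vertices $t_1,t_2,t_3$ of type $3$. Replace the clause and its arcs by vertices $a_1,a_3$ of type $3$ and $p_1,p_2,p_3$ of type $1$, joined by the path
\[
t_1-p_1-a_1-p_2-a_3-p_3-t_3
\]
and by the two edges $t_2a_1$ and $t_2a_3$. This can be drawn in a neighbourhood of the arcs.
\end{itemize}

The graph $H$ is obtained from a cycle by successively attaching paths with distinct endpoints, so it is $2$-connected. For $i=1,\dots,n$, let $z_i$ be the interior vertex of type $2$ on the northern path of $y_i$.

Given positive rationals $r_1,\dots,r_n$, put $\nu(z_i)=r_i$. Give the other vertices of types $1$, $2$, $3$ the weights $-\frac19$, $\frac89$, $\frac{17}9$ respectively. In a critical tree, the degree of each vertex is then equal to its type, with one exception: if $r_i\geq1$, the vertex $z_i$ would need degree at least three, and so it cannot occur.

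\begin{lemma}\label{lemma:gadget}
The graph $H$ contains a critical tree if and only if $\Phi$ has a satisfying assignment in which $y_i$ is true for every $i$ with $r_i\geq1$.
\end{lemma}

\begin{proof}
Suppose that we have such an assignment. Choose the southern path of each true variable and the northern path of each false one. Their union is a path from $j_0$ to $j_N$. It avoids the $z_i$ with $r_i\geq1$, and it contains a vertex $t_k$ of a clause exactly when the corresponding literal is false.

For each clause, add the edge $t_1p_1$ if $t_1$ is on the path, and the edge $t_3p_3$ if $t_3$ is on the path. If $t_2$ is on the path, choose $k\in\{1,3\}$ such that $t_k$ is not on the path, which is possible because the clause is satisfied. Then add the edges $t_2a_k$, $a_kp_k$ and $a_kp_2$. The result is a critical tree.

Conversely, let $A$ be a critical tree. It does not contain $h$, which has degree two in $H$. Consider a clause. The vertices $t_1,t_3,a_1,a_3$ have degree three in $H$, so if one of them is in $A$, then so are all its edges. Since $p_2$ has type $1$, at most one of $a_1,a_3$ is in $A$. Hence, if $t_2\in A$, then $A$ contains the two edges at $t_2$ along its path and exactly one edge $t_2a_k$.

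It follows that if $A$ contains an interior vertex of a northern or southern path, then it contains the whole path. This happens for at least one path. Indeed, no two vertices of type $1$ are adjacent, so $A$ has a vertex of type $2$ or $3$, and each possibility forces an interior vertex of a path into $A$. The tree $A$ cannot contain both paths of a variable, and $j_1,\dots,j_{N-1}$ have type $2$. Therefore $A$ contains exactly one path of each variable.

Declare a variable true when this is its southern path. If $r_i\geq1$, then $z_i\notin A$ and so $y_i$ is true. If some clause were false, then $A$ would contain $t_1,t_2,t_3$, and hence also $a_k$ for some $k\in\{1,3\}$. Then both edges at $p_k$ would be in $A$, although $p_k$ has type $1$. So the assignment satisfies $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the link $L_{\widehat H}$, let $K_i$ be the component corresponding to $z_i$, and let $L'$ consist of the other components. Since $z_i$ has degree two, $M(s)=M(H,\nu)$ with $r_i=s_i-2$. The assertions on homology and hyperbolicity follow from Lemma~\ref{lemma:hyperbolic}.

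Put $I=\{i:s_i\geq3\}$. By Lemma~\ref{lemma:gadget}, $H$ contains a critical tree if and only if $I$ is contained in a set that is not in $\cU$. Since $\cU$ is upward closed, this is equivalent to $I\notin\cU$. The theorem now follows from Lemma~\ref{lemma:critical} and Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
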